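\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\title[Torsion subgroups over quadratic fields]{Torsion subgroups of elliptic curves over $\Q(\sqrt d)$ for all $|d|<10{,}000$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We complete the classification of torsion subgroups of elliptic curves over each quadratic field $\Q(\sqrt d)$ with $|d|<10{,}000$. The classification was previously complete for $|d|<800$, by work of Banwait and Derickx. We treat the quadratic twists of $X_1(13)$, $X_1(16)$ and $X_1(18)$ that their computations left undecided, using cubic reciprocity, classical descents and elliptic curves over $\Q$. No generators for the Jacobians of these twists are needed.
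\end{abstract}

\maketitle

\section{Introduction}

For an elliptic curve $E$ over a number field $K$, the group $E(K)_{tors}$ is finite, and one would like to list its possible structures once $K$ has been fixed. Mazur \cite{Ma} showed that there are $15$ possibilities for $K=\Q$. By Kenku and Momose \cite{KM} and Kamienny \cite{Ka}, there are $26$ when all quadratic fields are taken together.

Which of the $26$ groups occur depends on the field $\Q(\sqrt d)$. Najman \cite{Na} found the answer for $d=-1$ and $-3$, and further fields were treated by Kamienny and Najman \cite{KN}, Krumm \cite{Kr} and Trbovi\'c \cite{Tr}. Banwait and Derickx \cite{BD} then gave a full answer for $|d|<800$. For every group other than $\Z/13\Z$, $\Z/16\Z$ and $\Z/18\Z$, whose modular curves have genus $2$, their answer extends to $|d|<10{,}000$ \cite[\S\S1--2]{BD}.

Let $T(N)$ be the set of squarefree $d\ne1$ such that $\Z/N\Z$ is the torsion subgroup of an elliptic curve over $\Q(\sqrt d)$, and let $T_B(N)$ be its subset with $|d|<B$. Put
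\begin{align*}
S_{13}&=\{17,113,193,313,481,1153,1417,2257,3769,3961,5449,6217,6641,9881\},\\
S_{18}&=\{33,337,457,1009,1993,2833,7369,8241,9049\},
\end{align*}
and let $S_{16}$ be the set of $55$ elements of $T_{10,000}(16)$ found by the point search in \cite[\S4.1]{BD}. For $N=16$, Banwait and Derickx left $38$ values of $d$ undecided \cite[(4.1)]{BD}. Derickx \cite[\S1]{De} later excluded eight of them by a class number criterion. Together these results give the following.

\begin{theorem}[Banwait--Derickx; Derickx]\label{thm:known}
For $N\in\{13,16,18\}$ we have $S_N\subseteq T_{10,000}(N)\subseteq S_N\cup U_N$, where $U_{13}=\{9689\}$, $U_{18}=\{2841,4729,9969\}$ and
\begin{align*}
U_{16}=\{&-8259,-7973,-7615,-7006,-6031,-4911,-4773,-4674,-4371,\\
&-4191,-4074,-1810,-1749,-815,\ 969,1186,3215,3374,3946,\\
&\ 4633,5257,5385,7006,7210,7733,8459,8479,8569,9709,9961\}.
\end{align*}
\end{theorem}

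Our main result is that none of these $34$ cases occurs.\footnote{We quote \cite{BD} from its arXiv version of January 2024. We have not been able to check whether the four values in $U_{13}\cup U_{18}$ were settled by a longer computation for the ANTS XVI version. The thirty values in $U_{16}$ remain open in the later paper \cite{De}.}

\begin{theorem}\label{thm:main}
We have
\[
T_{10,000}(13)=S_{13},\qquad T_{10,000}(16)=S_{16},\qquad T_{10,000}(18)=S_{18}.
\]
Consequently the possible torsion subgroups of elliptic curves over $\Q(\sqrt d)$ are determined for every squarefree $d$ with $|d|<10{,}000$.
\end{theorem}

The proof also gives two restrictions that hold without any bound on $d$.

\begin{theorem}\label{thm:all}\
\begin{enumerate}
\item Every $d\in T(16)$ has a prime factor $p$ with $p\equiv1\Mod4$ or $p\equiv15\Mod{16}$.
\item If $d\in T(18)$ and $3\nmid d$, then $3$ divides the class number of $\Q(\sqrt{-3d})$.
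\end{enumerate}
\end{theorem}

We use the models $X_1(N):y^2=f_N(x)$ of \cite[\S2]{KN}, where
\begin{align*}
f_{13}&=x^6-2x^5+x^4-2x^3+6x^2-4x+1,\\
f_{16}&=x(x^2+1)(x^2+2x-1),\\
f_{18}&=x^6+2x^5+5x^4+10x^3+10x^2+4x+1.
\end{align*}
Write $\square$ for an unspecified nonzero square. Krumm \cite[Theorem 2.6.12, Lemma 2.7.3]{Kr} proved that if $d\in T(N)$, then
\begin{equation}\label{eq:twist}
f_N(x)=d\,\square\quad\text{for some }x=a/b\in\Q,\quad\gcd(a,b)=1.
\end{equation}

Section~\ref{sec:1318} treats $N=13$ and $18$. The obstacle in \cite{BD} was that generators of the twisted Jacobians could not be found. We avoid them by attaching to a solution of \eqref{eq:twist} an algebraic number whose ideal is a cube away from $3$. For $N=18$ we then use a class group, in the spirit of \cite{GL,De}. For $N=13$ we use cubic reciprocity. Using a reciprocity law to exclude rational points goes back to Lind and Reichardt; see \cite{Si} for hyperelliptic curves.

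Section~\ref{sec:16} treats $N=16$. We start from the factorisation of $f_{16}$, as in two-cover descent \cite{BS1} and in \cite{De}. The cover containing the rational Weierstrass points is handled by a descent of Fermat and Lagrange. The other covers are handled by congruences, or by the Mordell--Weil sieve \cite{BS2} on elliptic curves over $\Q$. Section~\ref{sec:future} says what remains open.

Theorem~\ref{thm:known} rests on machine computations, which we have not repeated. The calculations added here are small enough to be checked by hand.

\section{$X_1(13)$ and $X_1(18)$}\label{sec:1318}

In this section we write \eqref{eq:twist} as $b^6f_N(a/b)=dy^2$ with $y\in\Z$. Both sextics are positive on $\mathbb R$, so $d>0$.

\subsection{Cubic reciprocity and $X_1(13)$}

Let $\omega$ be a primitive cube root of unity, and put
\[
k=\Q(\omega),\quad \lambda=1+2\omega=\sqrt{-3},\quad\tau=1+3\omega,\quad\pi=\tau^2+4=-4-3\omega .
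\]
Then $\pi$ is a prime of norm $13$. For $p=7,19,31,43,61$, let $\fq_p$ be the prime of $k$ above $p$ at which $\omega\equiv2,7,5,6,47$ respectively.

Call an element of $k_\lambda^\times$ \emph{primary} if it is a cube times a unit congruent to $1$ modulo $3$. We need three standard facts about the cubic Hilbert symbol \cite[Exercise 2]{CF}. It satisfies the product formula; it is the tame symbol at primes not dividing $3$; and it is trivial on pairs of primary elements of $k_\lambda$.

\begin{lemma}\label{lem:gamma}
Let $d\in T(13)$ be prime to $13$ and a quadratic nonresidue modulo $3$ and modulo $19$. Then $\lambda$ and $\fq_{19}$ split in $L=k(\sqrt{\pi d})$, and there is $\gamma\in L^\times$ such that
\begin{enumerate}
\item $N_{L/k}(\gamma)$ is a cube, and $(\gamma)$ is the cube of an ideal;
\item $\gamma$ is primary at both primes above $\lambda$;
\item $\gamma$ is not a cube in the completion at either prime above $\fq_{19}$.
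\end{enumerate}
\end{lemma}

\begin{proof}
The two primes split because $\pi$ is a nonresidue modulo each. Put
\[
A=a^3-a^2b-2ab^2+b^3,\qquad B=ab(a-b),\qquad u=a+b\omega .
\]
Then $dy^2=A^2+4B^2$ and $u^3=A+\tau B$, so $\pi dy^2=(\tau A-4B)^2+4u^6$. Let $\gamma=(\tau A-4B+y\sqrt{\pi d})/2$, and let $\gamma'$ be its conjugate over $k$. Then
\[
\gamma\gamma'=-u^6,\qquad \gamma+\gamma'=\tau A-4B=\tau u^3-\pi B .
\]

(1) The norm $a^2-ab+b^2$ of $u$ is prime to $B$. So the only prime that can divide both $\gamma$ and $\gamma'$ is the ramified prime above $\pi$, where they have equal valuations. As $\gamma\gamma'$ is a cube, the claim follows.

(2) The sextic form is $1$ modulo $3$ at $x\equiv0,1,\infty$, so $x\equiv-1\Mod3$. Hence $\lambda\mid u$ and $\gamma+\gamma'\equiv B\equiv\pm1\Mod3$. In $k_\lambda$, one of $\gamma,\gamma'$ is therefore $\pm1$ modulo $3$, and the other is its inverse times a cube.

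(3) Modulo $\fq_{19}$ we have $\tau\equiv3$, $\bar\tau\equiv-4$ and $\pi\equiv-6$. The cubes in $\F_{19}^\times$ are $\pm1,\pm7,\pm8$. If $u\equiv0$, then $a\equiv-7b$ and $B\equiv-b^3$. One of $\gamma,\gamma'$ is then congruent to $-6b^3$, so neither is a cube.

Suppose that $u\not\equiv0$ and that $\xi=\gamma/u^3$ is a cube. Then
\[
\frac{3A-4B}{A+3B}\equiv\xi-\xi^{-1}\in\{0,4,-4\},
\]
so $A/B\equiv14$, $3$ or $7$. This gives $(u/\bar u)^3\equiv(A+3B)/(A-4B)\equiv15$, $13$ or $16$. None of these is a cube, a contradiction.
\end{proof}

\begin{proposition}\label{prop:13}
We have $9689\notin T(13)$.
\end{proposition}

\begin{proof}
Suppose otherwise. Since $9689\equiv-1\Mod{57}$ and $13\nmid9689$, Lemma~\ref{lem:gamma} applies. The polynomial
\[
g(z)=z^2+(27+199\omega)z-29+53\omega
\]
has discriminant $9689\pi$. Let $\theta,\theta'\in L$ be its roots. As $g(11-2\omega)=27(29+94\omega)$, we may embed $L$ in $k_\lambda$ so that $\theta\equiv11-2\omega$ and $\theta'\equiv-11-8\omega\Mod{27}$. Consider the following elements $z_j$. The last column is computed in $k_\lambda$, up to units congruent to $1$ modulo $3$.
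\[
\begin{array}{c|c|c|c|c}
j&z_j&g(z_j)&\text{ideal of }g(z_j)&\beta_j=(z_j-\theta)/(z_j-\theta')\\\hline
1&0&-29+53\omega&\lambda\pi\,\fq_7\fq_{19}&\lambda\\
2&1+24\omega&-5353-4404\omega&\fq_7\fq_{31}\fq_{43}^2\fq_{61}&-\omega\\
3&-2+2\omega&-481-701\omega&\lambda\,\fq_7^2\fq_{43}\fq_{61}&-\omega\lambda\\
4&\omega^2/2&(228+159\omega)/4&2^{-2}\lambda^3\fq_7^2\fq_{31}&-\lambda^{-3}
\end{array}
\]
Put $\beta=\beta_1\beta_2/(\beta_3\beta_4)$. Its conjugate is $\beta^{-1}$, so the last column shows that $\beta$ is primary at both primes above $\lambda$.

Next we find the valuations of $\beta$ away from $3$. They vanish above $2$ and $\pi$, and above every prime not in the table. Each $\fq_p$ splits in $L$, and its two factors correspond to the two roots of $g$ modulo $\fq_p$. The relevant residues are
\begin{gather*}
z_1\equiv z_2\equiv0,\ \ z_3\equiv z_4\equiv2\Mod{\fq_7},\qquad z_2\equiv z_4\equiv28\Mod{\fq_{31}},\\
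z_2\equiv16,\ \ z_3\equiv10\Mod{\fq_{43}},\qquad z_2\equiv z_3\equiv31\Mod{\fq_{61}}.
\end{gather*}
Hence $\beta$ has valuations $\pm6$, $0$, $\pm3$, $0$ above $\fq_7,\fq_{31},\fq_{43},\fq_{61}$ respectively. It has valuations $\pm1$ at the two primes $\fQ,\fQ'$ above $\fq_{19}$.

By parts (1) and (2) of Lemma~\ref{lem:gamma}, the symbol $(\gamma,\beta)_v$ is thus trivial at every place $v\neq\fQ,\fQ'$. Conjugation over $k$ inverts both $\gamma$ and $\beta$ modulo cubes, so the symbols at $\fQ$ and $\fQ'$ are equal. The product formula gives $(\gamma,\beta)_{\fQ}^2=1$, so $(\gamma,\beta)_\fQ=1$. Since $v_\fQ(\beta)=\pm1$ and $3\mid v_\fQ(\gamma)$, this says that $\gamma$ is a cube in $L_\fQ$, contradicting part (3).
\end{proof}

\subsection{Class groups and $X_1(18)$}

For $N=18$, put $R=a^3+3a^2b-b^3$ and $C=a^2+ab+b^2$. Then $R^2+3dy^2=4C^3$, so
\[
\gamma=\tfrac12\bigl(R+y\sqrt{-3d}\bigr)\in M:=\Q(\sqrt{-3d})
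\]
has trace $R$ and norm $C^3$. Since $R\equiv3a^2b\Mod C$, no prime other than $3$ divides both $R$ and $C$. Thus $(\gamma)$ is a cube away from $3$.

If $a\equiv b\Mod3$, then $v_3(R)=v_3(C)=1$, which forces $3\mid d$. Otherwise $3\nmid C$ and $b^6f_{18}(a/b)\equiv1\Mod3$. Therefore
\begin{equation}\label{eq:18}
3\nmid d\quad\Longrightarrow\quad 3\nmid y\ \text{ and }\ (\gamma)=\mathfrak c^3\text{ for an ideal $\mathfrak c$ prime to }3 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:all}(2)]
Both $R$ and $C$ are odd, so $\gamma^2+\gamma+1\equiv0\Mod2$. Thus $2$ is inert in $M$, and $\gamma$ is not a cube in $\F_4$. The units of $M$ are $\pm1$, so the class of $\mathfrak c$ has order $3$.
\end{proof}

\begin{proposition}\label{prop:18}
None of $2841$, $4729$, $9969$ lies in $T(18)$.
\end{proposition}

\begin{proof}
A computation with reduced forms shows that the class groups of discriminants $-947$, $-3323$ and $-14187$ are cyclic of orders $5$, $17$ and $36$. (The last is generated by a prime above $17$.)

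Let $d=4729$. The element $\gamma_0=(1037+3\sqrt{-14187})/2$ generates the cube of a nonprincipal prime above $67$, whose class therefore generates the $3$-torsion of the class group. By \eqref{eq:18}, $\gamma=\gamma_0^j\xi^3$ with $j\in\{0,1,2\}$ and $\xi\in M$ a unit at $3$. Both $\gamma_0$ and $\xi^3$ lie in the ring $\Z_{(3)}+3\sqrt{-3d}\,\Z_{(3)}$. Hence $3\mid y$, contradicting \eqref{eq:18}.

Now let $d=3\cdot947$ or $3\cdot3323$. In $M$, the prime $3$ splits and $5$ is inert. Let $\gamma_0$ be $(5+\sqrt{-947})/2$ or $(95+\sqrt{-3323})/2$ respectively. It has norm $3^5$ or $3^27^3$, and no rational prime divides it. We can therefore choose $i,j$ so that $3^{-i}\gamma_0^{-j}\gamma$ generates the cube of an ideal. The class number is prime to $3$, so $\gamma=3^i\gamma_0^j\xi^3$ with $\xi\in M$. Modulo $5$, both $3$ and $\gamma_0^2$ lie in $\F_5^\times$. Hence $\gamma$ is a cube in $\F_{25}$.

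However, $d\equiv\pm1\Mod5$, while $f_{18}(1),f_{18}(2),f_{18}(3)$ are nonresidues modulo $5$. So $x\equiv0,-1$ or $\infty$, and then $R^2\equiv C^3\not\equiv0\Mod5$. It follows that $\gamma/R$ is a root of $X^2-X+1$ in $\F_{25}$. It has order $6$, so it is not a cube. As $R\in\F_5^\times$ is a cube, this is a contradiction.
\end{proof}

\section{$X_1(16)$}\label{sec:16}

Let $x=a/b$ satisfy \eqref{eq:twist} with $N=16$. The substitution $x\mapsto-1/x$ preserves $d$, so unless stated otherwise we take $a,b>0$. The \emph{type} of $x$ is the triple $(r,s,t)$ of squarefree integers given by
\[
ab=r\,\square,\qquad Z:=a^2+b^2=s\,\square,\qquad W:=a^2+2ab-b^2=t\,\square .
\]
The number $ab$ is prime to $ZW$, and $e=\gcd(Z,W)$ is $1$ or $2$ according as $ab$ is even or odd. So $s=em$ and $t=en$ with $m,n$ odd, and $d=rmn$.

\subsection{Congruence conditions on the type}

Recall that for a prime $p\equiv\pm1\Mod8$, the numbers $2\pm\sqrt2$ are squares modulo $p$ exactly when $p\equiv\pm1\Mod{16}$.

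\begin{lemma}\label{lem:local}
Let $p$ be an odd prime.
\begin{enumerate}
\item If $p\mid r$, then $(s/p)=1$; if also $p\equiv1\Mod4$, then $(t/p)=1$.
\item If $p\mid m$, then $p\equiv1\Mod4$ and $(2r/p)=1$.
\item If $p\mid n$, then $p\equiv\pm1\Mod8$, and $(s/p)=1$ if and only if $p\equiv\pm1\Mod{16}$.
\item If $e=2$, then $d\equiv1\Mod4$. If $e=1$ and $d$ is odd, then $m\equiv1\Mod8$.
\item If $s\equiv2\Mod3$, then $d\equiv1\Mod3$.
\item If $r\equiv\pm1\Mod5$, then $d\equiv\pm1\Mod5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $p$ we have $Z\equiv\square$ and $W\equiv\pm\square$ in (1), $2ab\equiv(a+b)^2$ in (2), and $x\equiv\sqrt2-1$ and $x^2+1\equiv2(2-\sqrt2)$ in (3). In (4), we have $W/2\equiv ab\Mod4$ in the first case and $4\mid ab$ in the second. In (5), $x\equiv\pm1\Mod3$ and $f_{16}(\pm1)=4$. In (6), either $x\equiv\pm1\Mod5$ and we argue likewise, or $5\mid ab$ and $s,t\equiv\pm1\Mod5$.
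\end{proof}

For $d\in U_{16}$, we distribute the prime factors of $d$ among $r,m,n$ and apply the lemma. Apart from the types $(r,1,\pm1)$, only those in Table~\ref{tab:types} remain.

\begin{table}[ht]
\small
\[
\begin{array}{r@{\;=\;}l|l}
-8259&-3\cdot2753&(3,1,-2753)\\
-7973&-7\cdot17\cdot67&(67,17,-7)\\
-7615&-5\cdot1523&(1523,10,-2)\\
-7006&-2\cdot31\cdot113&(226,1,-31)^*,\ (2,1,-3503)^*,\ (62,1,-113)^\dagger\\
-4911&-3\cdot1637&(3,3274,-2)\\
-4371&-3\cdot31\cdot47&(141,1,-31)^*,\ (93,1,-47)^*,\ (3,1,-1457)\\
-4191&-3\cdot11\cdot127&(33,1,-127)^*\\
-4074&-2\cdot3\cdot7\cdot97&(42,1,-97),\ (6,97,-7)\\
-1810&-2\cdot5\cdot181&(10,181,-1)\\
-815&-5\cdot163&(163,10,-2)\\
969&3\cdot17\cdot19&(57,1,17)^*\\
1186&2\cdot593&(2,1,593)^*,\ (2,593,1)\\
3374&2\cdot7\cdot241&(2,241,7)^*,\ (14,1,241)\\
3946&2\cdot1973&(2,1973,1)\\
4633&41\cdot113&(113,41,1)^\dagger,\ (113,82,2)^\dagger,\ (4633,2,2)^\dagger\\
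5257&7\cdot751&(7,1,751),\ (7,2,1502),\ (5257,2,2)^\dagger\\
5385&3\cdot5\cdot359&(1077,10,2)\\
7006&2\cdot31\cdot113&(226,1,31)^*,\ (2,1,3503)^*,\ (2,113,31)^*,\ (62,1,113)^\dagger,\ (62,113,1)^\dagger\\
7210&2\cdot5\cdot7\cdot103&(2,5,721)\\
8459&11\cdot769&(11,1,769)\\
8569&11\cdot19\cdot41&(209,82,2)\\
9709&7\cdot19\cdot73&(19,73,7)\\
9961&7\cdot1423&(7,1,1423),\ (7,2,2846),\ (9961,2,2)^\dagger
\end{array}
\]
\caption{The types with $(s,t)\ne(1,\pm1)$ allowed by Lemma~\ref{lem:local}. There are none for $-6031=-37\cdot163$, $-4773=-3\cdot37\cdot43$, $-4674=-2\cdot3\cdot19\cdot41$, $-1749=-3\cdot11\cdot53$, $3215=5\cdot643$, $7733=11\cdot19\cdot37$ and $8479=61\cdot139$.}\label{tab:types}
\end{table}

\subsection{The types $(r,1,\pm1)$}

The covers of these types contain points above $x=0$ or $x=\infty$, so congruences alone cannot exclude them. We use the following classical facts \cite[Chapter XXII]{Di}, in which all letters denote positive integers.
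\begin{enumerate}
\item[(F1)] $A^4+2D^4$ is never a square.
\item[(F2)] If $A^4+B^4=2D^2$, then $A=B$.
\item[(F3)] If $A^4-2D^4=V^2$ with $\gcd(A,D)=1$, then $A=A_1^4+2D_1^4$ and $D=2A_1D_1V_1$, where $A_1^4-2D_1^4=\pm V_1^2$. Here $A_1,D_1,V_1$ are pairwise coprime, $A_1V_1$ is odd, and the sign is $+$ exactly when $D_1$ is even.
\end{enumerate}
To see (F3), factor $2D^4$ to get $\{A^2\pm V\}=\{2V_1^4,16w^4\}$. Then $A^2=V_1^4+8w^4$, and factoring again gives $\{A\pm V_1^2\}=\{2A_1^4,4D_1^4\}$.

\begin{proposition}\label{prop:trivial}
Suppose that $x$ has type $(r,1,\pm1)$ and $d\notin\{15,\,-3\cdot13\cdot37\cdot41\}$. Then $d$ has pairwise coprime divisors $c_1,c_2,c_3>1$ such that $c_1\equiv3\Mod8$, all prime factors of $c_3$ are $1$ modulo $4$, and one of the following holds:
\begin{enumerate}
\item $c_2\equiv\pm1\Mod{16}$ and $c_3\equiv5\Mod8$;
\item $c_2\equiv\pm7\Mod{16}$, $c_3\equiv1\Mod8$, and $c_3$ is a square modulo $c_2$.
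\end{enumerate}
In particular $d\notin U_{16}$.
\end{proposition}

\begin{proof}
Allowing $b<0$, we may use $x\mapsto-1/x$ to arrange that $W=\square$ and $a>0$. Then $b$ is even, and every prime factor of $a$ is $1$ modulo $4$. Since $W=(a+b)^2-2b^2>0$, we also have $a+b>0$. Parametrising the conics $Z=\square$ and $W=\square$ gives coprime pairs $(g,h)$ and $(g',h')$ with
\[
a=g^2-h^2,\qquad a+b=g'^2+2h'^2,\qquad b=2gh=2g'h' .
\]
Hence $g=AB$, $h=CD$, $g'=AC$ and $h'=BD$ for pairwise coprime nonzero integers $A,B,C,D$. They satisfy
\begin{equation}\label{eq:biquad}
(A^2-2D^2)B^2+2AD\cdot BC-(A^2+D^2)C^2=0 .
\end{equation}
Taking the discriminant shows that $A^4-2D^4$ is a square.

Starting from $(A_0,D_0)=(|A|,|D|)$, apply (F3) repeatedly until $D_j$ is odd, where $j\geq1$. Then
\[
|ab|=2^{j+1}a\,|B|\,|C|\,A_0\cdots A_j\,V_1\cdots V_j\,D_j ,
\]
and the displayed odd factors are pairwise coprime. So the squarefree part $[\,\cdot\,]$ of each of them divides $d$. Take $c_1=[A_{j-1}]$, which is $3$ modulo $8$ because $A_{j-1}=A_j^4+2D_j^4$. Every prime factor of $V_i$ is $\pm1$ modulo $8$, so $[V_i]\equiv V_i\Mod{16}$.

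Suppose that $j=1$. Then $b\equiv4$ and $a+b\equiv1\Mod8$, so $c_3=[a]\equiv5\Mod8$. The equation $V_1^2=2D_1^4-A_1^4$ shows that $2$ is a square modulo $A_1$. Hence $A_1\equiv\pm1\Mod8$ and $V_1^2\equiv1\Mod{32}$, so $c_2=[V_1]\equiv\pm1\Mod{16}$. If $c_2=1$, then (F2) gives $A_1=D_1=1$, so $|A|=3$ and $|D|=2$. Solving \eqref{eq:biquad} then gives $(a,b)=(5,12)$ or $(1517,-156)$, which yield the two excluded values of $d$. Thus (1) holds.

Suppose that $j\ge2$. Then $V_{j-1}^2=A_{j-1}^4-2D_{j-1}^4\equiv17\Mod{32}$, so $c_2=[V_{j-1}]\equiv\pm7\Mod{16}$. Moreover
\[
A_{j-2}=A_{j-1}^4+2D_{j-1}^4=V_{j-1}^2+4D_{j-1}^4
\]
is not a square, by (F1). Thus (2) holds with $c_3=[A_{j-2}]$.

An element of $U_{16}$ has at most three odd prime factors, so $c_1,c_2,c_3$ would be those primes. Their classes modulo $8$ leave only $d=5385,-7973,9709,-4074$. The corresponding pairs $(c_2,c_3)$ are $(359,5)$, $(7,17)$, $(7,73)$ and $(7,97)$. None satisfies (1) or (2).
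\end{proof}

\subsection{Factorisation in $\Z[i]$ and $\Z[\sqrt2]$}

The elements $\alpha=a+bi$ and $\beta=a+b+b\sqrt2$ have norms $Z$ and $W$, and no rational prime divides either. Up to squares, they are therefore elements of norms $s$ and $t$.

\begin{lemma}\label{lem:two}
If $x$ has type $(r,2,\pm2)$ and no prime factor of $d$ is $1$ modulo $4$, then every prime factor of $d$ is $15$ modulo $16$.
\end{lemma}

\begin{proof}
Allowing $b<0$, arrange that $W=2\,\square$ and $a>0$. Then $\beta$ is totally positive, so $\beta=(2+\sqrt2)\,\square$. Let $p\mid d$. By Lemma~\ref{lem:local}, $p\equiv7\Mod8$, so $W\not\equiv-b^2\Mod p$. Hence $p\nmid a$ and $p\mid b$. As this holds for every $p\mid d$, the integer $a$ is a square. Now $\beta\equiv a\Mod p$, so $2+\sqrt2$ is a square modulo $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(1)]
If $d$ has no prime factor of the stated kinds, then $m=1$ and $n=\pm1$ by Lemma~\ref{lem:local}. The case $e=1$ contradicts Proposition~\ref{prop:trivial}. If $e=2$, then $d=\pm1$ by Lemma~\ref{lem:two}. Lemma~\ref{lem:local}(4) then gives $d=1$, which is excluded.
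\end{proof}

\begin{lemma}\label{lem:dagger}
The types marked $\dagger$ in Table~\ref{tab:types} do not occur.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:two} excludes $(5257,2,2)$ and $(9961,2,2)$. For $(4633,2,2)$, reduce modulo $41$ with $\sqrt2\mapsto17$. The numbers $-1$, $1+\sqrt2$ and $113$ are residues and $41\mid ab$, so $\beta$ is a nonzero residue. But $\beta$ is a unit times $\sqrt2\,\square$, and $17$ is a nonresidue.

For the other types, reduce modulo $113$ with $i\mapsto15$ and $\sqrt2\mapsto51$. Then $-1$, $i$, $1+i$, $1+\sqrt2$, $2$ and $31$ are residues, while $37$, $55$, $65$, $67$ and $76$ are not.
\begin{itemize}
\item For $(113,41,1)$ and $(113,82,2)$, one of $a,b$ is divisible by $113$ and the other is a square, so $\alpha$ is a nonzero residue. But up to units, squares and $1+i$, it equals $5\pm4i\equiv65$ or $-55$.
\item For $(62,1,\pm113)$, both $\alpha$ and $b$ are residues. But $x\equiv-1\pm51$, so $\alpha/b\equiv65$ or $76$.
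\item For $(62,113,1)$, both $\beta$ and $b$ are residues. But $x\equiv\pm15$, so $\beta/b\equiv67$ or $37$.\qedhere
\end{itemize}
\end{proof}

\subsection{Three elliptic curves}

Consider the curves
\[
E_k:ky^2=x(x^2+1),\qquad E'_k:ky^2=x(x^2+2x-1),\qquad E''_k:ky^2=v(2-v^2),
\]
each with the point $T=(0,0)$ of order $2$. Our $x$ gives a rational point on $E_{rs}$ and one on $E'_{rt}$. It also gives one on $E''_{mn}$ with $v=W/Z$, because
\begin{equation}\label{eq:conic}
2Z^2-W^2=(W-4ab)^2 .
\end{equation}
We write $P$ for whichever of these points is under discussion.

Let $\delta$ be the homomorphism to $\Q^\times/\Q^{\times2}$ used in descent by $2$-isogeny. On the three curves it is given by $kx$, $kx$ and $-kv$. Thus $\delta(T)=1,-1,-2$ and $\delta(P)=s,t,-1$ respectively. The duplication formulae on $E_k$ and $E'_k$ are
\begin{equation}\label{eq:dup}
x\longmapsto\frac{(x^2-1)^2}{4x(x^2+1)},\qquad x\longmapsto\frac{(x^2+1)^2}{4x(x^2+2x-1)} .
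\end{equation}

\begin{lemma}\label{lem:star}
The types marked $*$ in Table~\ref{tab:types} do not occur.
\end{lemma}

\begin{proof}
Since $x\ne0,\pm1$, the point $P\in E_{rs}(\Q)$ has infinite order. This curve is isogenous to $Y^2=X^3-(2rs)^2X$, so the squarefree part $c$ of $2rs$ is a congruent number. Tunnell \cite{Tu} proved that for such $c$ the equation $2X^2+Y^2+8V^2=c$ (if $c$ is odd), or $4X^2+Y^2+8V^2=c/2$ (if $c$ is even), has as many integer solutions with $V$ even as with $V$ odd. The marked types give $c=1,66,113,114,186,241,282$. The respective counts are $(2,0)$, $(4,12)$, $(24,8)$, $(12,4)$, $(8,16)$, $(28,20)$ and $(16,0)$.
\end{proof}

\begin{lemma}\label{lem:MW}
Each curve below has Mordell--Weil group $\Z G\oplus\gen T$, where $G$ has the given first coordinate. Moreover $E''_{-119}(\Q)$ has torsion subgroup $\gen T$ and rank at most $2$.
{\small\[
\begin{array}{c|c|l||c|c|l}
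&G&\text{descent groups}&&G&\text{descent groups}\\\hline
E_3&4/3&\{1\},\ \gen{-1,2,3}&E'_2&1&\gen{-1,2},\ \gen2\\
E_7&16/63&\{1\},\ \gen{-1,2,7}&E'_{-6}&1/3&\gen{-1,2},\ \gen2\\
E_{11}&99/4900&\{1\},\ \gen{-1,2,11}&E'_{-10}&2/5&\gen{-1},\ \gen{2,5}\\
E_{42}&7/24&\{1\},\ \gen{-1,3,7}&E'_{-42}&3/8&\gen{-1,7},\ \gen2\\
E_{10}&2&\gen5,\ \gen{-1,5}&E'_{133}&316^2/(19\cdot111^2)&\gen{-1,7},\ \gen2\\
E_{14}&7&\gen2,\ \gen{-1,7}&E''_{\pm5}&\pm1/5&\gen{-1,2},\ \gen2\\
&&&E''_{41}&49/41&\gen{-1,2},\ \gen2
\end{array}
\]}
\end{lemma}

\begin{proof}
In every case the torsion subgroup is $\gen T$. Descent by $2$-isogeny \cite[X.4.9]{Sil} shows that the image of $\delta$, and that of its analogue on the quotient by $T$, lie in the two groups listed. For $E''_{41}$ this uses that $\pm2$ and $-8$ are not fourth powers modulo $41$. For $E''_{-119}$ the two groups are $\gen{-1,2,17}$ and $\gen2$, because $(7/17)=(17/7)=-1$. The product of the orders of the two images is $2^{\mathrm{rank}+2}$, which gives the rank bounds.

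The value $\delta(G)$ shows that neither $G$ nor $G+T$ is a double, except on $E_3$, $E_7$, $E_{11}$, $E_{42}$ and $E'_{-10}$. On these five curves, \eqref{eq:dup} shows that the numerator of the $x$-coordinate of a double is an odd square up to sign. This again excludes $G$ and $G+T$.

Finally suppose that $G=\ell G_0$ with $\ell>1$ odd. On $E_k$ and $E_k'$, multiplication by $\ell$ has the form $x\mapsto x\,\phi(x)^2/\psi(x)^2$. Here $\phi,\psi\in\Z[x]$ have equal degree, $\phi$ is monic, and $\psi(0)=\pm1$. So $x(G_0)$ is obtained by removing square factors from the numerator and denominator of $x(G)$. On inspection, no such fraction other than $x(G)$ gives a point on the same curve. On $E''_k$, the number $2-v(G_0)^2$ is a square and the denominator of $v(G_0)$ divides that of $v(G)$. So $|v(G_0)|\in\{1,\frac15,\frac75,\frac{31}{41},\frac{49}{41}\}$, and $v(G_0)=k\,\square$ forces $v(G_0)=v(G)$. In both cases $G_0=\pm G$, which is impossible.
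\end{proof}

\subsection{The Mordell--Weil sieve}

To reduce a point modulo an odd prime $q$, we regard it as a point over $\Q(\sqrt k)$ on the untwisted curve, which has good reduction at $q$. For a point $H$, write $Z_H$ and $W_H$ for the values of $Z$ and $W$ at $x(H)$ in lowest terms. If $x(P)\equiv x(H)\Mod q$, then $Z$ and $W$ agree with $Z_H$ and $W_H$ modulo $q$ up to a nonzero square.

\begin{proposition}\label{prop:sieve}
The unmarked types in Table~\ref{tab:types} do not occur.
\end{proposition}

\begin{proof}
\emph{Step 1: the types with $s\in\{1,2,5\}$, on $E_{rs}$.}
If $s\ne1$, then $\delta(P)\neq1$, so $P$ is an odd multiple of $G$ or of $G+T$.

Let $s=1$, and let $Q\in\ker\delta$ have $x(Q)=a_0/b_0$. Then $a_0b_0$ is even. If $P=2Q$, then $b=4a_0b_0(a_0^2+b_0^2)$ is divisible by $8$ and by $r$. Hence $t$ is $1$ modulo $8$ and is a residue modulo every odd prime factor of $r$. If $P=2Q+T$, the same holds for $-t$. For our types, the values of $\pm t$ that are $1$ modulo $8$ are
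\[
2753,\ 1457,\ -751,\ -1423,\ 769,\ 97,\ 241 .
\]
These are nonresidues modulo $3,3,7,7,11,7,7$ respectively. So $P$ is again an odd multiple of $G$ or $G+T$, except for $(14,1,241)$, where it is an odd multiple of $2G$ or $2G+T$.

The next table gives a prime $q$ for each $H\in\{G,G+T\}$.
\[
\begin{array}{l|cc|cc}
\text{type}&x(G)&q&x(G+T)&q\\\hline
(3,1,-2753),\ (3,1,-1457)&4/3&5&3/4&3\\
(7,1,751),\ (7,1,1423)&16/63&47&63/16&3\\
(11,1,769)&99/4900&3&4900/99&11\\
(42,1,-97)&7/24&3&24/7&17\\
(2,5,721)&2&5&1/2&41\\
(7,2,1502)&7&7&1/7&5\\
(7,2,2846)&7&7&1/7&337
\end{array}
\]
In each case \eqref{eq:dup} gives $4H\equiv O\Mod q$, so an odd multiple of $H$ reduces to $\pm H$. But in each case $tW_H$ is a nonresidue modulo $q$, a contradiction.

For $(14,1,241)$ we have $x(2G)=288/175\equiv2$ and $8G\equiv T$ modulo $31$. So $x\equiv2$ or $1/2$, where $W$ takes the values $7$ and $1$. Both are residues modulo $31$, and $241$ is not.

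\smallskip
\emph{Step 2: six types on $E'_{rt}$.}
Translation by $T$ is now $x\mapsto-1/x$, which preserves $Z$. So if $P$ is an odd multiple of $H$ or $H+T$, and $4H$ reduces into $\gen T$ modulo $q$, then $Z\equiv Z_H\,\square\Mod q$. In the first three cases below, $\delta(P)\neq\pm1$, so we may take $H=G$.
\begin{itemize}
\item $(3,3274,-2)$. Here $x(2G)=-25/6$, so $4G\equiv T\Mod{661}$. But $sZ_G=32740$ is a nonresidue modulo $661$.
\item $(6,97,-7)$. Modulo $97$, $x(2G)\equiv-6/7$ is a root of $x^2+2x-1$, so $4G\equiv O$. But $97$ divides $Z$ and does not divide $Z_G=73$.
\item $(19,73,7)$. Here $W_G=7q^2$ with $q=16567$ prime, so $2G\equiv O\Mod q$. Since $q\equiv7\Mod{16}$, the number $Z_G\equiv(2-\sqrt2)\,\square$ is a nonresidue. But $(73/q)=(-4/73)=1$.
\item $(2,593,1)$ and $(2,1973,1)$. As $\delta(P)=1$, we have $P=jH$ with $H=2G$. Here $x(H)=1/2$ and $x(2H)=25/8$. Since $2H\equiv T$ and $s\equiv3$ modulo $5$, the integer $j$ is odd. Now $4H\equiv T$ modulo $53$ and modulo $13$. But $sZ_H=5s$ is a nonresidue modulo $53$ for $s=593$, and modulo $13$ for $s=1973$.
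\item $(10,181,-1)$. Write $P\in jG+\gen T$. We have $x(3G)=2\cdot741^2/(5\cdot857^2)$, so $3G\equiv T$ modulo $3$ and modulo $19$. If $3\nmid j$, then $s\equiv Z_G=29\Mod3$, which is false. If $3\mid j$, then $19\mid ab$, so $s$ is a residue modulo $19$, which is also false.
\end{itemize}

\smallskip
\emph{Step 3: the remaining five types, on $E''_{mn}$.}
If $mn=\pm5$ or $41$, then $\delta(P)=-1$ shows that $P$ is an odd multiple of $G$. Put $q=7$ or $31$ respectively. Then $v(G)^2\equiv2\Mod q$, so $G$ reduces to a point of order $2$, and $v(P)^2\equiv2$ as well. By \eqref{eq:conic} we get $W\equiv4ab$, so $rt$ is a residue modulo $q$. This fails modulo $7$ for $(163,10,-2)$, $(1523,10,-2)$ and $(1077,10,2)$. It fails modulo $31$ for $(209,82,2)$.

The last type is $(67,17,-7)$. Let $E=E''_{-119}$. The groups $E(\F_5)$ and $E(\F_{13})$ both have order $10$. The rational point with $v=-7/17$ has order divisible by $5$ modulo $5$. The rational point with $v=-7/425$ reduces to $O$ modulo $5$ and has order divisible by $5$ modulo $13$. So the map
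\[
E(\Q)/5E(\Q)\longrightarrow E(\F_5)/5E(\F_5)\times E(\F_{13})/5E(\F_{13})
\]
is surjective, and by Lemma~\ref{lem:MW} it is bijective.

Modulo $5$, both $s$ and $r$ are nonresidues. The first fact gives $5\nmid ab$, and the second then gives $x\equiv\pm2$. So $5\mid Z$. Modulo $13$, both $t$ and $r$ are nonresidues, so in the same way $x\equiv\pm2,\pm5,\pm6$ and $x^2+1\equiv5,0,11$. As $s$ is a residue, $13\mid Z$. Thus $P$ reduces to $O$ at both primes, and $P\in5E(\Q)$.

The group $E(\F_{19})$ is cyclic of order $20$, so $4P\equiv O\Mod{19}$. Since $19\nmid ZW$, the reduction of $P$ has order exactly $4$, which means $v^2\equiv-2$. As $v=-119\,\square$ is a nonresidue, $v\equiv-6$. Solving $W\equiv-6Z$ gives $x\equiv5$ or $11$. Both are residues modulo $19$, whereas $r=67$ is not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:known}, it suffices to show that $U_N\cap T(N)$ is empty. For $N=13$ and $18$ this is Propositions~\ref{prop:13} and \ref{prop:18}. For $N=16$, Proposition~\ref{prop:trivial} excludes the types $(r,1,\pm1)$. Lemmas~\ref{lem:dagger} and \ref{lem:star} and Proposition~\ref{prop:sieve} exclude every type in Table~\ref{tab:types}.
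\end{proof}

\section{Future research}\label{sec:future}

We have not determined $T(13)$, $T(16)$ or $T(18)$ in full, and we do not know that the methods above decide every $d$. The bound $10{,}000$ comes from the computations in \cite{BD}. The argument of Proposition~\ref{prop:13} needs only a few multiplicative relations in a quartic field, and requires neither its class group nor any point on a Jacobian. It would be natural to automate it, together with the sieve of Section~\ref{sec:16}, over a larger range.

\end{document}
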